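\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\mC{\mathcal C}
\def\mG{\mathcal G}
\def\mP{\mathcal P}
\def\mZ{\mathcal Z}
\def\one{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Unique Continuation, Control and Imaging Around Corners for Transport Equations in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper studies the stationary linear transport equation in a planar domain of which only a small boundary arc is accessible. Transport solutions are known to violate the unique continuation property. We prove that the property is restored along walls that absorb or emit isotropically, provided the scattering kernel is analytic in the angles and does not vanish in the forward direction. The coefficients are only Lipschitz in space and need not be small. We draw three consequences under geometric conditions that allow the domain to bend out of sight of the arc. Measurements on the arc determine isotropic sources on the whole boundary. Incoming conditions on the arc approximately control all transport solutions on a convex subdomain, a statement that is false in dimension three. Finally, the albedo operator of the arc determines the domain itself together with the absorption, the scattering coefficient and the Henyey--Greenstein anisotropy, behind any number of corners.
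\end{abstract}

\noindent{\bf Keywords:} Transport theory; unique continuation; Runge approximation; albedo operator; local data; non-line-of-sight imaging.

\section{Introduction}
\label{sec:intro}

We consider the stationary linear Boltzmann equation in the plane,
\begin{equation}
v(\theta)\cdot\nabla_x u(x,\theta)+\sigma(x)u(x,\theta)=\int_{\T}k(x,\theta',\theta)u(x,\theta')\,d\theta',\qquad (x,\theta)\in X\times\T,
\label{boltz}
\end{equation}
where $\T=\R/2\pi\mathbb Z$ and $v(\theta)=(\cos\theta,\sin\theta)$. The set $X\subset\R^2$ is bounded, open, connected and of class $C^1$. It is not assumed to be convex, and particles that reach $\pa X$ are lost. With $\nu$ the outer unit normal and $\Sigma\subset\pa X$, we write $\Gamma_\pm(\Sigma)=\{(x,\theta)\in\Sigma\times\T : \pm v(\theta)\cdot\nu(x)>0\}$ and $\Gamma_\pm=\Gamma_\pm(\pa X)$.

Bal and Jollivet \cite{BJ} proved that transport solutions on a convex subdomain are exactly controlled from the whole of $\Gamma_-$. They deduced that the Unique Continuation Property (UCP) fails for \eqref{boltz}, however strong the scattering. For elliptic equations, UCP is what allows one to work from a small part $\Sigma$ of the boundary. Its failure leaves open whether a transport solution can be controlled, or the medium identified, from a small arc $\Sigma$. The question is hardest in the parts of $X$ that no ray issued from $\Sigma$ reaches. Inverse transport theory rests on ballistic and single scattering measurements, and these carry no information about such parts.

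Our first result is a unique continuation principle along the boundary. Near a wall on which the incoming condition is zero or isotropic, the support of a solution cannot end in a corner (Theorem \ref{thm:corner}). Combined with layer peeling, this makes the zero set of a solution spread along the walls. The process can only be stopped at the mouth of a \emph{bay}, a region cut off from $X$ by a certain type of bitangent. When $X$ is simply connected and $\Sigma$ has a convex point outside all bays, data on $\Sigma$ determine an isotropic source on the whole boundary (Theorem \ref{thm:ucp}). Thin winding corridors and chains of rooms satisfy this condition. By duality, we obtain a Runge approximation: incoming conditions on $\Sigma$ generate a dense set of solutions on a convex subdomain, which may be hidden from $\Sigma$ (Theorem \ref{thm:runge}). We show that this fails in dimension three, even in a homogeneous ball.

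Our main result concerns the albedo operator with sources and detectors both restricted to $\Sigma$. This is the transport counterpart of the Calder\'on problem with local data. Theorem \ref{thm:inverse} states that this operator determines $X$, $\sigma$ and $k$ when $k$ belongs to a class such as that of Henyey--Greenstein kernels with unknown, spatially varying strength and anisotropy. No smallness, genericity or analyticity in $x$ is assumed. We do not know whether the condition on bays is necessary or whether a fully general kernel is determined, and we prove no stability estimate.

\medskip
Section \ref{sec:forward} collects what we need about the forward problem. Unique continuation is established in section \ref{sec:ucp}. It is applied to control in section \ref{sec:control} and to the inverse problem in section \ref{sec:inverse}. The two analytic lemmas behind these results are proved in the appendices.

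\medskip
For inverse transport with full data, see \cite{CS} in dimension at least three, \cite{SU} in the plane for small $k$, and the review \cite{B}. For the role of boundary control in hybrid imaging, see \cite{BCS}. Interior sources are recovered from partial data, in regions well seen from $\Sigma$, in \cite{FST,Hu}. The closest work is that of Chung \cite{Ch}, who asked whether scattered light allows one to see around a corner. In dimension at least three, he recovers a hidden isotropic boundary source in a union of two convex sets. He assumes constant attenuation, an analytic scattering coefficient, and a frequency shift that makes the collision expansion finite. We know of no earlier theorem that determines hidden coefficients or hidden walls for \eqref{boltz}.

Several of our tools come from elsewhere. Complex directions and holomorphic integrating factors are those of \cite{No}. The use of the maximum principle in Lemma \ref{lem:ext} is a Hartogs or ``watermelon'' argument as in \cite{DKSU}. A holomorphic extension in the velocity followed by a continuation from one side was recently used for geodesic ray transforms in \cite{TT}. In our setting the solution need not be holomorphic in $\theta$, because it contains an unknown beam coming from the hidden part of $X$. The main new step, Lemma \ref{lem:carl}, recovers this beam as a residue at the forward direction.

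\section{Forward transport theory}
\label{sec:forward}

The vectors $v=v(\theta)$ and $v^\perp=(-\sin\theta,\cos\theta)$ are also defined for $\theta$ in the strip $S_\rho=\{\theta\in\C/2\pi\mathbb Z: |\im\theta|<\rho\}$. The coefficients are real for real angles, and we assume throughout that:
\begin{itemize}
\item[(H1)] $\sigma$ is Lipschitz on $\bar X$. For some $\rho>0$, $k$ extends to a bounded function on $\bar X\times S_\rho\times S_\rho$ that is holomorphic in $(\theta',\theta)$ and uniformly Lipschitz in $x$.
\item[(H2)] $k(x,\theta,\theta)\neq0$ for $(x,\theta)\in\bar X\times\T$.
\end{itemize}
We extend $\sigma$ to a compactly supported Lipschitz function on $\R^2$ and write $Ku$ for the right-hand side of \eqref{boltz}. For every $u\in L^2(X\times\T)$, the map $\theta\mapsto Ku(\cdot,\theta)$ is holomorphic from $S_\rho$ to $L^2(X)$.

Solutions are $L^2$ functions that satisfy the equation in the sense of distributions. For a fixed direction, almost every line meets $\pa X$ transversally at finitely many points by Sard's theorem. Solutions are absolutely continuous along almost every line, and their traces on $\Gamma_\pm$ are the limits along these lines. Where the trace vanishes, a solution may be extended by zero without creating a boundary term.

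Let $\tau_\pm(x,\theta)=\inf\{s>0: x\pm sv\notin X\}$ and $E(x,y)=\exp(-\int_{[x,y]}\sigma)$, and set
$$
T^{-1}f(x,\theta)=\int_0^{\tau_-(x,\theta)}E(x,x-sv)f(x-sv,\theta)\,ds.
$$
In sections \ref{sec:control} and \ref{sec:inverse}, we also assume that the forward problem is well posed:
\begin{itemize}
\item[(H3)] $I-T^{-1}K$ is invertible on $L^2(X\times\T)$.
\end{itemize}
This holds when $k\ge0$ and the integrals of $k$ in either angle are at most $\sigma$ \cite{ES}. The operator $G=(I-T^{-1}K)^{-1}T^{-1}$ then maps a volume source to the solution with zero incoming condition. Each $g\in L^2(\Gamma_-,d\xi)$, where $d\xi=|v\cdot\nu|\,ds\,d\theta$, is the incoming trace of a unique solution $u_g$ of \eqref{boltz}; see \cite[Section 2]{BJ}. The function $w=G^*f$ solves the backward problem
\begin{equation}
-v\cdot\nabla w+\sigma w=K^*w+f,\qquad w_{|\Gamma_+}=0,
\label{back}
\end{equation}
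and we have Green's formula
\begin{equation}
\int_{X\times\T}f\,u_g\,dx\,d\theta=\int_{\Gamma_-}g\,w\,d\xi.
\label{green}
\end{equation}
The substitution $\theta\to\theta+\pi$ turns \eqref{back} into a forward problem whose kernel again satisfies (H1) and (H2). All our continuation results therefore apply to backward solutions, with $\Gamma_-$ and $\Gamma_+$ exchanged.

We use the layer peeling idea of \cite{BJ} in the following form.

\begin{lemma}
\label{lem:peel}
Let $\ell$ be a nonconstant affine function. Let $u\in L^2(\{\ell>0\}\times\T)$ have bounded support and satisfy $|v\cdot\nabla u|\le C(|u|+m)$ in $\{\ell>0\}$, where $m(x)=\int_\T|u(x,\theta)|d\theta$. Then $u=0$.
\end{lemma}

\begin{proof}
From $x$, follow the line of direction $v$ in the sense in which $\ell$ increases. Gronwall's inequality bounds $|u(x,\theta)|$ by a constant times the integral of $m$ on that half-line. After integration in $\theta$,
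$$
m(x)\le C\int_{\ell(x')>\ell(x)}\frac{m(x')}{|x-x'|}\,dx'.
$$
With $D$ the diameter of the support, we obtain
$$
\|e^{\lambda\ell}m\|_{L^1}\le C\|e^{\lambda\ell}m\|_{L^1}\int_{|z|<D}e^{-\lambda|z\cdot\nabla\ell|}\frac{dz}{|z|}.
$$
The last integral tends to $0$ as $\lambda\to+\infty$, so that $m=0$.
\end{proof}

We also need the singular decomposition of \cite{SU}, whose short proof we adapt to non-convex domains.

\begin{lemma}
\label{lem:kernel}
Assume {\rm(H3)}. The operator $G-T^{-1}$ has a kernel $\mG(y,\theta;y',\theta')$ such that, with $\kappa=|\sin(\theta-\theta')|$,
\begin{equation}
|\kappa\,\mG-a|\le C\kappa(1+|\log\kappa|).
\label{amp}
\end{equation}
Here $a=E(y,x)k(x,\theta',\theta)E(x,y')$ if $x=y-sv(\theta)=y'+s'v(\theta')$ for some $0<s<\tau_-(y,\theta)$ and $0<s'<\tau_+(y',\theta')$, and $a=0$ otherwise. The same holds for outgoing traces, $(y,\theta)\in\Gamma_+$, and for boundary sources, $(y',\theta')\in\Gamma_-$ with the measure $d\xi$.
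\end{lemma}

\begin{proof}
We have $G-T^{-1}=T^{-1}KT^{-1}+T^{-1}(KGK)T^{-1}$. The change of variables $(s,s')\mapsto y'$ shows that the first term has kernel $a/\kappa$. Let $K_j=(KT^{-1})^jK$. The kernel of $K_1$ is $O(|x-x'|^{-1})$, and those of $K_2,K_3,K_4$ are $O(1+|\log|x-x'||)$. In particular, $K_2$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. Hence $KGK=K_1+\dots+K_4+K_2GK_2$ has kernel $O(|x-x'|^{-1})$. With $D$ the diameter of $X$, the kernel of the second term is then at most
$$
C\int_0^D\!\!\int_0^D\frac{ds\,ds'}{|y-sv(\theta)-y'-s'v(\theta')|}\le C\sup_{|c|\le D}\int_0^D\big(1+|\log|c+\kappa s'||\big)ds'\le C(1+|\log\kappa|).
$$
The computation is unchanged when $y$ or $y'$ lies on $\pa X$.
\end{proof}

\section{Unique continuation along the boundary}
\label{sec:ucp}

\subsection{Local result}

A \emph{sector} is a closed convex cone of opening strictly between $0$ and $\pi$. In this subsection, $\mC$ is a sector with vertex $0$ and $B$ is an open disc centered at $0$. We denote by $B'$ a smaller concentric disc. It may be reduced finitely many times, but it never depends on the solution or on the sources.

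\begin{lemma}
\label{lem:ext}
Let $q:S_\rho\to L^2(B)$ be holomorphic with values supported in $\mC$. Let $I$ be a nonempty open interval of angles for which $\pm v(\theta)\notin\mC$. Assume that for almost every $\theta\in I$, the equation
\begin{equation}
(v(\theta)\cdot\nabla+\sigma)U=q(\theta)
\label{eqU}
\end{equation}
has a solution $w_\theta\in L^2(B)$ supported in $\mC$. Then there is a holomorphic map $U:S_{\rho/3}\to L^2(B')$ such that $U(\theta)$ solves \eqref{eqU} for all $\theta$, and $U(\theta)=w_\theta$ in $B'$ for almost every $\theta$ in a subinterval of $I$.
\end{lemma}

\begin{lemma}
\label{lem:carl}
Let $O\subset X$ be open and connected, and let $u$ solve \eqref{boltz} in $O$. Assume that $u=U+b$, where $U:S_{\rho/3}\to L^2(O)$ is holomorphic and solves \eqref{eqU} with $q=Ku$, and where $b(x,\theta)=0$ for $\theta$ outside a closed arc $J$ of length less than $\pi$. If $u$ vanishes for $x$ in a nonempty open subset of $O$, then $u=0$ in $O$.
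\end{lemma}

These lemmas are proved in Appendices \ref{app:ext} and \ref{app:carl}. Only the second one uses (H2). An absorbing wall provides the link between them.

\begin{lemma}
\label{lem:split}
Let $0\in\pa X$ and let $q:S_\rho\to L^2(X\cap B)$ be holomorphic. Let $u$ solve $v\cdot\nabla u+\sigma u=q$ in $X\cap B$, vanish for $x\notin\mC$, and vanish on $\Gamma_-(\pa X\cap B)$. Let $J$ be a closed arc whose interior contains $\{\theta:-v(\theta)\in\mC\}$. Then $u=U+b$ in $X\cap B'$, where $U$ is a solution of \eqref{eqU} holomorphic in $S_{\rho/3}$ and $b=0$ for $\theta\notin J$. Moreover, $u$ vanishes on $\Gamma_+(\pa X\cap B')$ for $\theta\notin J$.
\end{lemma}

\begin{proof}
The set of directions with $\pm v\notin\mC$ is open, nonempty and symmetric. After shrinking $B$, it contains an interval $I$ on which $v\cdot\nu<0$ along $\pa X\cap B$. Extend $u$ and $q$ by zero to $B$. By analyticity, $q(\theta)$ is supported in $\mC$ for all $\theta$. For almost every $\theta\in I$, the extension $u(\cdot,\theta)$ solves \eqref{eqU} in $B$. Lemma \ref{lem:ext} provides $U$, and by analyticity again, $U(\theta)$ vanishes outside $\bar X\cap\mC$ for all $\theta$.

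For real $\theta$, the difference $b=u-U$ solves $v\cdot\nabla b+\sigma b=0$ in $X\cap B'$. Let $\theta\notin J$, and follow the backward ray $x-sv$ from a point $x\in X$ close to $0$. The angle between $-v$ and $\mC$ is bounded below, so the ray is outside $\mC$ after a length $O(|x|)$. If it has stayed in $X$ until then, it has reached a point where $b=0$. Otherwise, for almost every line, it first meets $\pa X$ at a point of $\Gamma_-$. There $u=0$ by assumption, and $U=0$ because $U$ is continuous along the line and vanishes outside $\bar X$. In both cases, $b(x,\theta)=0$. Since $U$ also vanishes where a line exits $X$, the last statement follows.
\end{proof}

\begin{theorem}
\label{thm:corner}
Let $0\in\pa X$. Let $u$ solve \eqref{boltz} in $X\cap B$ with incoming trace $g(x)$ on $\pa X\cap B$, where $g$ is Lipschitz and independent of $\theta$. If $u$ vanishes for $x\notin\mC$, then $u=0$ in $X\cap B'$.
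\end{theorem}

\begin{proof}
The function $g$ vanishes on $\pa X\setminus\mC$, which accumulates at $0$. Thus $g(0)=0$. Multiply a Lipschitz extension of $g$ by a smooth function of $x/|x|$ that equals $1$ on $\mC$ and is supported in a slightly larger sector. This gives a Lipschitz extension $\tilde g$ supported in that sector, which we still call $\mC$.

Lemma \ref{lem:split} applies to $u-\tilde g$ with $q=Ku-v\cdot\nabla\tilde g-\sigma\tilde g$ and with an arc $J$ of length less than $\pi$. Adding $\tilde g$ to $U$, we obtain the decomposition required by Lemma \ref{lem:carl} in $O=X\cap B'$. For small $B'$, this set is connected and is not contained in $\mC$. Hence $u=0$ in $O$.
\end{proof}

The theorem is consistent with the counterexamples to UCP in \cite{BJ}, which are driven by incoming conditions concentrated on suitable directions. Assumption (H2) cannot simply be dropped: when $k=0$, a beam that hits the wall has a support that ends in a corner.

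\subsection{Sweeping the domain by chords}

Let $W\subset X$ be an open segment and $n$ a unit normal to $W$. An open set $Y$ \emph{borders} $W$ if every point of $W$ is the center of an open half-disc that lies on the side $-n$ and is contained in $Y$. An endpoint $p\in\pa X$ of $W$ is \emph{free} if $n\neq-\nu(p)$. In particular, $p$ is free when $W$ is transversal to $\pa X$ at $p$.

For small $r$, the set $X\cap B(p,r)\setminus W$ has two components. When $p$ is free, we call \emph{corner} and denote by $N_r$ the union of $W\cap B(p,r)$ with the component on the side $n$. It is either a curvilinear angle of opening less than $\pi$ or a cusp. In both cases, it lies in a sector with vertex $p$ that is contained in $\{(x-p)\cdot n\ge0\}$. Since $p$ is free, there is a unit vector $e$ with
\begin{equation}
e\cdot n<0,\qquad e\cdot\nu(p)<0.
\label{eq:e}
\end{equation}
Every point $x\neq p$ of $\bar N_r$ close to $p$ lies on a segment of direction $e$ and length $O(|x-p|)$ that runs inside $N_r$ from $\pa X$ to $W$.

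A \emph{chord} is an open segment in $X$ with both endpoints on $\pa X$. When $X$ is simply connected, a chord cuts $X$ into two sides. One side is called a \emph{bay} if, with $n$ pointing out of that side, neither endpoint is free. The chord is then a bitangent, and the bay has a cusp at each end of it. Our geometric assumption is:
\begin{itemize}
\item[(H4)] $X$ is simply connected. The open arc $\Sigma\subset\pa X$ contains a point $p_0$ near which $\pa X$ is $C^2$ with positive curvature, and $p_0$ is not in the closure of a bay.
\end{itemize}
The arc may be arbitrarily small. We denote by $Y_0$ a small convex cap at $p_0$, bounded by a chord and by an arc $\Sigma_0\subset\Sigma$.

\begin{remark}
Convex domains have no bays. Next, let $X=\{a<x_1<b,\ \gamma_-(x_1)<x_2<\gamma_+(x_1)\}$, where the functions $\gamma_\pm$ are $C^1$ on $(a,b)$ and agree at $a$ and $b$. Two points with the same outer normal lie on the same graph. Bays are thus side pockets, and their closures do not contain the two tips of $X$. This covers chains of rooms with arbitrarily narrow, staggered doors. The same reasoning applies to the two ends of a thin tubular neighborhood of any smooth simple arc, for instance a spiral.
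\end{remark}

We say that a family $\mZ$ of open subsets of $X$ is \emph{stable} if it has the following properties.
\begin{itemize}
\item[(S0)] $\mZ$ contains the open subsets of its members and the unions of its increasing sequences.
\item[(S1)] If $Y\in\mZ$ borders a segment with a free endpoint, then $Y\cup N_r\in\mZ$ for small $r$.
\item[(S2)] If $Y\in\mZ$, $O\subset X$ is open and convex, $\ell$ is a nonconstant affine function, and $(O\setminus Y)\cap\{\ell\ge0\}$ is compact, then $Y\cup(O\cap\{\ell>0\})\in\mZ$.
\end{itemize}

\begin{lemma}
\label{lem:sweep}
Assume {\rm(H4)}. A stable family that contains $Y_0$ contains $X$.
\end{lemma}

\begin{proof}
\emph{Step 1: pushing a segment.} Let $Y\in\mZ$ border $W$. Choose coordinates $(s,t)$ with $W=(0,L)\times\{0\}$ and $n=(0,1)$, and assume that the origin is a free endpoint. By (S1), $Y\cup N_r\in\mZ$. For $0<\ep<r/2$ and $r<L_1\le L$, set
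$$
\ell=\ep(1-s/L_1)-t,\qquad \Delta=\{s\ge r/2,\ t\ge0,\ \ell>0\}.
$$
We claim that $Y\cup N_r\cup\Delta\in\mZ$ whenever $\Delta\subset X$. For small $\eta>0$, choose $s_\eta$ between $L_1(1-\eta/\ep)$ and $L_1$. Let $O=\{r/2<s<s_\eta,\ t>-\delta,\ \ell>0\}$, with $\delta$ so small that $O\cap\{t<0\}\subset Y$. The points of $O$ close to $s=r/2$ belong to $Y\cup N_r$. Hence (S2) applies to $Y\cup N_r$, $O$ and $\ell-\eta$, and it adds $\Delta\cap\{\ell>\eta\}$. The claim follows from (S0) as $\eta\to0$.

If both endpoints are free, we add both corners. The same argument then applies to $\ell=\ep-t$ and $\Delta=[r/2,L-r/2]\times[0,\ep)$.

\emph{Step 2: sets bounded by chords.} Call a connected open set $Y\subset X$ \emph{chordal} if every point of $X\cap\pa Y$ lies on a chord contained in $\pa Y$. Such a set lies on one side of each of these chords, which are therefore pairwise disjoint. It also borders each of them. Indeed, suppose that other boundary chords accumulate at a point $x$ of a boundary chord $W$. Three of them then cross a short normal segment through $x$, and the middle one separates the other two. This contradicts the connectedness of $Y$. Thus $\pa Y$ coincides with $W$ near $x$, and $Y$ contains a half-disc centered at $x$.

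The union $Y$ of an increasing sequence of chordal sets $Y_j$ is chordal. A point $x\in X\cap\pa Y$ is a limit of points on chords $W_j\subset\pa Y_j$. Along a subsequence, the directions of these chords converge. Let $W$ be the chord through $x$ in the limit direction. Every point of $W$ is a limit of points of $W_j$, so $W\subset\bar Y$. No point of $W$ is in $Y$, since a neighborhood of it would lie in $Y_j$ for large $j$. Hence $W\subset\pa Y$.

\emph{Step 3: conclusion.} The union of a chain of open sets is the union of an increasing sequence of them. By Zorn's lemma, there is a maximal chordal set $Y\in\mZ$ that contains $Y_0$. Suppose that $Y\neq X$, and let $W\subset\pa Y$ be a chord. The side of $W$ that contains $Y$ has $p_0$ in its closure, so it is not a bay. At least one endpoint is therefore free, and we take it as the origin in Step 1.

If the other endpoint is free, we use the rectangle. If it is not, then near that endpoint $X$ is the region above a graph, and we use the triangle with $L_1=L$. In both cases $\Delta\subset X$ for small $\ep$. Let $R$ be the component of $X\cap\{t>0,\ \ell>0\}$ that meets $\Delta$. For small $\ep$, it is contained in the union of $\Delta$ and the corners, and $X\cap\pa R$ consists of $W$ and of chords on the line $\ell=0$. Thus $Y\cup W\cup R$ is a chordal member of $\mZ$, which contradicts maximality.
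\end{proof}

\subsection{Global result}

\begin{theorem}
\label{thm:ucp}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H4)}. Let $u$ solve \eqref{boltz} in $X$ with incoming trace $g(x)$, where $g$ is Lipschitz on $\pa X$. If $u=0$ on $\Gamma_-(\Sigma)\cup\Gamma_+(\Sigma)$, then $u=0$ in $X$ and $g=0$ on $\pa X$.
\end{theorem}

In other words, the radiation observed on $\Sigma$ determines how brightly every wall shines, including the walls that are hidden from $\Sigma$.

\begin{proof}
Let $\mZ$ be the family of open sets $Y\subset X$ with $u=0$ on $Y\times\T$. Property (S0) is clear. Lemma \ref{lem:peel} applied to $u\one_{Y_0}$ gives $Y_0\in\mZ$, and applied to $u\one_O$ it gives (S2).

We now verify (S1). Since $u$ vanishes just behind $W$, the function $u\one_{N_r}$ solves \eqref{boltz} in $X\cap B(p,r)$. It is supported in a sector with vertex $p$. Its incoming trace equals $g$ on one side of $p$ and $0$ on the other. Theorem \ref{thm:corner} applies as soon as $g(p)=0$.

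To see that $g(p)=0$, integrate \eqref{boltz} along the segments of direction $e$ that run from $\pa X$ to $W$. This is legitimate for almost every $e$ satisfying \eqref{eq:e}. Since $u=0$ on $W$, we obtain, with $m=\int_\T|u|d\theta\in L^2(X)$,
$$
\int_{\pa X\cap\bar N_\ep}|g|\,ds\le C\int_{X\cap B(p,C\ep)}m\,dx=o(\ep).
$$
Thus $g(p)=0$ and $\mZ$ is stable. Lemma \ref{lem:sweep} concludes the proof.
\end{proof}

\section{Control of solutions from a boundary arc}
\label{sec:control}

\subsection{Runge approximation}

Let $X_0$ be a convex domain with $\bar X_0\subset X$, whose boundary is $C^2$ with positive curvature. Choose an orientation of $\pa X_0$ and a periodic parametrization $c(\varphi)$. Let $H_\varphi$ be the open segment that leaves $c(\varphi)$ in the direction $c'(\varphi)$ and ends at its first contact with $\pa X$. We give it the normal that points to the side of $X_0$, and we assume:
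\begin{itemize}
\item[(H5)] For one of the two orientations, the endpoint on $\pa X$ of every $H_\varphi$ is free.
\end{itemize}
This fails only if two tangent segments of opposite orientations both graze a wall, as happens when $X_0$ faces the two jambs of a doorway. It always holds when $X$ is convex. It also holds when $X_0$ lies deep in one arm of an L-shaped corridor with rounded corners, where it may be hidden from an arc $\Sigma$ at the end of the other arm.

\begin{theorem}
\label{thm:runge}
Assume {\rm(H1)--(H5)}. For every solution $u_0\in L^2(X_0\times\T)$ of \eqref{boltz} in $X_0$ and every $\ep>0$, there is $g\in L^2(\Gamma_-,d\xi)$ vanishing outside $\Gamma_-(\Sigma)$ such that
$$
\|u_g-u_0\|_{L^2(X_0\times\T)}<\ep.
$$
\end{theorem}

The whole angular flux is controlled, and not only its average in $\theta$. This is so even for isotropic scattering, and even when no particle travels directly from $\Sigma$ to $X_0$.

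\begin{proof}
Let $f\in L^2(X_0\times\T)$ be orthogonal to all such $u_g$. We must show that it is orthogonal to $u_0$. By \eqref{green}, $w=G^*f$ vanishes on $\Gamma_-(\Sigma)$ as well as on $\Gamma_+$. It solves the homogeneous backward equation outside $\bar X_0$. Let $\mZ$ be the family of open subsets of $X\setminus\bar X_0$ on which $w=0$, and let $Z$ be its largest member. As in Theorem \ref{thm:ucp}, $\mZ$ contains a cap at $p_0$, and it satisfies (S0)--(S2) for segments and convex sets that avoid $\bar X_0$.

Take a maximal chordal set $Y\in\mZ$ that contains the cap. Step 3 of Lemma \ref{lem:sweep} would push any boundary chord of $Y$ that avoids $\bar X_0$. Hence a boundary chord of $Y$ is tangent to $X_0$, and $Z$ borders $H_{\varphi_0}$ for some $\varphi_0$.

Suppose that $Z$ borders $H_\varphi$. By (H5) and Step 1 of Lemma \ref{lem:sweep}, $Z$ contains a corner at the end of $H_\varphi$. It also contains the triangles $\Delta$ between $H_\varphi$ and the tangent lines at $c(\varphi')$, for all $\varphi'>\varphi$ close to $\varphi$. Together, these sets cover $H_{\varphi'}$ for $\varphi'$ in an interval $[\varphi,\varphi+\delta)$. Conversely, if $Z$ contains $H_{\varphi'}$ for $\varphi'$ in an interval $(\varphi-\delta,\varphi)$, then $Z$ borders $H_\varphi$, because the tangent half-lines foliate $\R^2\setminus\bar X_0$. It follows that $Z$ contains every $H_\varphi$.

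Thus $w$ vanishes on a ring surrounding $\bar X_0$, and $w_0=w\one_{X_0}$ solves the equation in \eqref{back} across $\pa X_0$. By dilation and mollification in $x$, $w_0$ is a limit of functions compactly supported in $X_0$ for the norm $\|w_0\|_{L^2}+\|v\cdot\nabla w_0\|_{L^2}$. Therefore
$$
\int f\,u_0=\int w_0\,(v\cdot\nabla+\sigma-K)u_0=0.\qedhere
$$
\end{proof}

\subsection{Obstruction in dimension three}

Theorem \ref{thm:runge} is specific to the plane. Let $X=B(0,1)$ and $X_0=B(0,\frac12)$ in $\R^3$, with velocities $v\in\mathbb S^2$ and constant $\sigma$ and $k$. For a nonzero smooth function $\chi$ supported close to $(0,1)$, set
$$
b_\pm(x,v)=e^{\mp\sigma x\cdot v}\,(x_1v_2-x_2v_1)\,\chi(|x\times v|,v_3).
$$
These beams are supported near the $x_3$-axis, and we choose $\chi$ so that they do not vanish identically. They are odd under the reflection of $v$ in a plane that contains $x$ and the axis, so they have zero mean in $v$. Hence $b_+$ solves the forward equation and $b_-$ solves the backward one.

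Let $\psi(x_3)$ decrease smoothly from $1$ to $0$ on $[-\frac14,\frac14]$. Then $w=\psi b_-$ solves \eqref{back} with $f=-\psi'v_3b_-$, which is supported in $X_0$. By \eqref{green}, $\int fu_g=0$ whenever $g$ vanishes on a small cap around $(0,0,-1)$. On the other hand, $\int fb_+>0$. The solution $b_+$ thus cannot be approximated on $X_0$, even if the controls act on all the rest of the boundary.

\section{Determination of the domain and of the coefficients}
\label{sec:inverse}

The local albedo operator is
$$
A_\Sigma:\ L^2(\Gamma_-(\Sigma),d\xi)\to L^2(\Gamma_+(\Sigma),d\xi),\qquad A_\Sigma\,g={u_g}_{|\Gamma_+(\Sigma)},
$$
where $g$ is extended by zero to $\Gamma_-$. Let $\mP$ be a set of positive functions on $\T$ in which each member is determined by its values at $0$ and $\pi$. We consider kernels of the form
\begin{equation}
k(x,\theta',\theta)=P(x,\theta-\theta'),\qquad P(x,\cdot)\in\mP\ \text{ for all }x\in\bar X.
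\label{class}
\end{equation}
They satisfy (H2). The multiples of a given phase function form such a set. So do the Henyey--Greenstein functions
$$
P(x,\phi)=\frac{\sigma_s(x)}{2\pi}\,\frac{1-\mathsf g(x)^2}{1-2\mathsf g(x)\cos\phi+\mathsf g(x)^2},\qquad \sigma_s>0,\quad |\mathsf g|<1,
$$
since the product of the values at $0$ and $\pi$ gives $\sigma_s$ and their ratio gives $\mathsf g$. These kernels satisfy (H1) when $\sigma_s$ and $\mathsf g$ are Lipschitz on $\bar X$.

\begin{theorem}
\label{thm:inverse}
For $j=1,2$, let $X_j\subset\R^2$ be bounded connected open sets of class $C^1$, with coefficients $(\sigma_j,k_j)$ that satisfy {\rm(H1)}, {\rm(H3)} and \eqref{class}. Assume that $(X_1,\Sigma)$ satisfies {\rm(H4)} and that $X_1$ and $X_2$ coincide in a neighborhood of $\Sigma$. If the two local albedo operators on $\Sigma$ are equal, then
$$
X_1=X_2,\qquad \sigma_1=\sigma_2,\qquad k_1=k_2.
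$$
\end{theorem}

No assumption is made on the shape or the topology of $X_2$ away from $\Sigma$. The proof alternates between two operations. Single scattering determines the medium slightly ahead of a region where the Green's operators $G_1$ and $G_2$ agree. Unique continuation then extends that region. Let $\mZ$ be the family of open sets $Y\subset X_1\cap X_2$ on which the coefficients agree and for which
\begin{equation}
\int f'\,G_1f=\int f'\,G_2f\qquad\text{for all } f,f'\in L^2(Y\times\T).
\label{match}
\end{equation}
The first operation is the following lemma. The differentiation in its proof is familiar from broken ray tomography \cite{KK}.

\begin{lemma}
\label{lem:visible}
Let $y\in Y\in\mZ$. A segment $[y,x]$ is contained in $X_1$ if and only if it is contained in $X_2$. On such a segment, $\sigma_1=\sigma_2$ and $P_1(\cdot,\pi)=P_2(\cdot,\pi)$. If also $x\in Y$, then $k_1=k_2$ on the segment.
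\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:visible}]
The ballistic kernels are carried by $\{\theta=\theta'\}$, so \eqref{match} implies $\mG_1=\mG_2$ for almost all arguments with $y,y'\in Y$. Parametrize pairs of intersecting rays by the non-collinear triples $(y,x,y')$. By \eqref{amp}, the amplitudes satisfy
\begin{equation}
|a_1-a_2|\le C\kappa(1+|\log\kappa|)\qquad\text{almost everywhere}.
\label{a12}
\end{equation}

Let $[y,x]\subset X_1$ with $x\neq y$. Near the triple $(y,x,y)$, the amplitude $a_1$ is bounded below and $\kappa$ is small. Hence $a_2\neq0$ almost everywhere there, and almost every point near $x$ belongs to $X_2$. Since $X_2$ is of class $C^1$, we get $x\in X_2$. This applies to every point of the segment, and the converse is symmetric.

Both amplitudes are now continuous near $(y,x,y)$. Letting $y'\to y$ in \eqref{a12}, we obtain
$$
\Lambda(x):=\log\frac{P_1(x,\pi)}{P_2(x,\pi)}=2\int_{[y,x]}(\sigma_1-\sigma_2).
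$$
The function $\Lambda$ is locally Lipschitz on the open set of points visible from $Y$. Where it is differentiable, $v\cdot\nabla\Lambda(x)=2(\sigma_1-\sigma_2)(x)$ for the open arc of directions $v=(x-y)/|x-y|$ obtained by varying $y$. Both sides must then vanish. By continuity, $\sigma_1=\sigma_2$ at all visible points, and so $\Lambda=0$.

Finally, let a segment have both ends in $Y$, and let $x$ be an interior point of it. Letting $(y,x,y')$ tend to this aligned triple in \eqref{a12} gives $P_1(x,0)=P_2(x,0)$. By the definition of $\mP$, we have $P_1(x,\cdot)=P_2(x,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
We show that $\mZ$ contains a cap and is stable in $X_1$. Property (S0) follows by density.

\emph{The cap.} Take $Y_0\subset X_1\cap X_2$. Equality of the albedo operators gives \eqref{a12} for $y,y'\in\Sigma_0$ and $x\in Y_0$. Every $x\in Y_0$ sees $\Sigma_0$ under an open arc of directions and lies on a segment with both ends on $\Sigma_0$. The last two paragraphs of the preceding proof thus show that the coefficients agree in $Y_0$.

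For $g$ supported in $\Gamma_-(\Sigma)$, the difference of the two solutions $u_g$ solves \eqref{boltz} in $Y_0$ and has zero traces on $\Sigma_0$. It vanishes in $Y_0$ by Lemma \ref{lem:peel}. For $f'\in L^2(Y_0\times\T)$, formula \eqref{green} now shows that $G_1^*f'-G_2^*f'$ vanishes on $\Gamma_-(\Sigma)$. It also vanishes on $\Gamma_+(\Sigma)$, and hence in $Y_0$ by Lemma \ref{lem:peel}. Therefore $Y_0\in\mZ$.

\emph{Property {\rm(S2)}.} Let $O_+=O\cap\{\ell>0\}$. By the compactness assumption, each $x\in O_+$ lies on a segment of $O\cap\{\ell=\ell(x)\}$ with both ends in $Y$. Lemma \ref{lem:visible} shows that $O_+\subset X_2$ and that the coefficients agree there.

For $f\in L^2(Y\times\T)$, the function $G_1f-G_2f$ vanishes in $Y$ and solves \eqref{boltz} in $O_+$. It vanishes in $O_+$ by Lemma \ref{lem:peel}. By duality, $G_1^*f'-G_2^*f'$ vanishes in $Y$ for every $f'$ supported in $Y\cup O_+$. This difference solves the homogeneous backward equation in $O_+$, so it vanishes there too. Thus $Y\cup O_+\in\mZ$.

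\emph{Property {\rm(S1)}.} Let $Y\in\mZ$ border $W$, and let $p$ be a free endpoint. For small $r$, every point of $\bar N_r\setminus\{p\}$ is joined to $Y$ by a segment of direction $e$, with $e$ as in \eqref{eq:e}. By Lemma \ref{lem:visible}, we have $N_r\subset X_2$, with $\sigma_1=\sigma_2$ and $P_1(\cdot,\pi)=P_2(\cdot,\pi)$ in $N_r$. The same lemma shows that no point of the wall $\pa X_1\cap\bar N_r$ belongs to $X_2$. This wall is therefore part of $\pa X_2$.

We next determine the forward values. For $f\in L^2(Y\times\T)$, let $u_j=G_jf$ and $u=(u_1-u_2)\one_{N_r}$. Then $u$ has zero incoming trace and solves
\begin{equation}
v\cdot\nabla u+\sigma_1u=(K_1u_1-K_2u_2)\one_{N_r}\qquad\text{in }X_1\cap B(p,r).
\label{diff}
\end{equation}
The right-hand side is holomorphic in $\theta$. Since $e\cdot n<0$, we may apply Lemma \ref{lem:split} with an arc $J$ that avoids the direction $-e$. It shows that $u_1$ and $u_2$ have the same outgoing trace on the wall near $p$, for all $v$ near $-e$ and all $f$. Hence \eqref{a12} holds for such $(y,\theta)$ and for $y'\in Y$. Every $x\in N_r$ close to $p$ lies on a segment of direction $e$ from the wall to $Y$. Passing to the aligned limit, we find $P_1(x,0)=P_2(x,0)$. After reducing $r$, we thus have $k_1=k_2$ in $N_r$.

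Equation \eqref{diff} is now \eqref{boltz}, and Theorem \ref{thm:corner} gives $u=0$ in a corner $N_{r'}$ that does not depend on $f$. By duality, $G_1^*f'-G_2^*f'$ vanishes in $Y$ for every $f'$ supported in $Y\cup N_{r'}$. This difference solves the homogeneous backward equation in $N_r$ and has zero outgoing trace on the wall. Theorem \ref{thm:corner} shows that it vanishes in a corner $N_{r''}\subset N_{r'}$ that does not depend on $f'$. Thus $Y\cup N_{r''}\in\mZ$.

\emph{Conclusion.} Lemma \ref{lem:sweep} gives $X_1\in\mZ$. So $X_1\subset X_2$, and the coefficients agree on $X_1$. A point of $\pa X_1\cap X_2$ would be joined to $X_1$ by a segment in $X_2$, which Lemma \ref{lem:visible} excludes. Since $X_2$ is connected, $X_1=X_2$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:ext}}
\label{app:ext}

Choose coordinates $x=(t,y)$ such that $t\ge c|x|$ on $\mC$, and measure $\theta$ from the $t$-axis. Then
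$$
v\cdot\nabla=\cos\theta\,(\pa_t+\mu\pa_y),\qquad \mu=\tan\theta.
$$
Shrink $I$ so that $\bar I$ avoids $\pm\pi/2$ and $\pm v\notin\mC$ on $\bar I$. For a small $\eta>0$, set
$$
\Omega=\{0<\im\theta<\tfrac\rho2,\ |\theta\pm\tfrac\pi2|>\eta\},\qquad
\Omega'=\{0<\im\theta<\tfrac\rho3,\ |\theta\pm\tfrac\pi2|>2\eta\}.
$$
The set $\Omega$ is connected, $I\subset\pa\Omega'$, and $\im\mu$ is comparable to $\im\theta$ in $\Omega$. Constants $C$ below may depend on $q$, but radii do not.

\paragraph{A particular solution.}
For $\im\mu\ge0$ and $a\in L^2(\R^2)$ with compact support, define $R_\mu a$ through the Fourier transform in $y$ by
$$
\widehat{R_\mu a}(t,\xi)=\Big(\one_{\xi<0}\int_{-\infty}^t-\ \one_{\xi>0}\int_t^{\infty}\Big)e^{-i\mu\xi(t-t')}\hat a(t',\xi)\,dt'.
$$
Then $(\pa_t+\mu\pa_y)R_\mu a=a$. The exponential has modulus at most $1$. Hence $R_\mu a\in L^2(B)$ is bounded, holomorphic for $\im\mu>0$, and continuous for $\im\mu\ge0$.

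Since $\sigma$ is Lipschitz with compact support, $\hat\sigma\in L^1(\R^2)$. Thus $h=R_\mu\sigma/\cos\theta$ is holomorphic in $\Omega$ and continuous on $\bar\Omega$ with values in $L^\infty(B)$, and $v\cdot\nabla h=\sigma$. Equation \eqref{eqU} becomes
$$
(\pa_t+\mu\pa_y)(e^hU)=a,\qquad a:=\one_B\,e^hq/\cos\theta.
$$
The source $a$ is supported in $\{t\ge0\}$. For $t<0$, we therefore have $R_\mu a=-F(y-\mu t,\theta)$, where
$$
F(z,\theta)=\frac1{2\pi}\int_0^\infty e^{iz\xi}\int_0^\infty e^{i\mu\xi t'}\hat a(t',\xi)\,dt'\,d\xi.
$$
The map $\theta\mapsto F(\cdot,\theta)$ is holomorphic in $\Omega$ and continuous on $\bar\Omega$ with values in the Hardy space $H^2(\im z>0)$.

\paragraph{Continuation of $F$ across the real axis.}
For real $\theta$, the function $F$ is the Cauchy integral of $A(y)=\int a(t,y+\mu t)dt$. There is $\delta>0$ such that, for $\theta\in I$ and $|y|<2\delta$, the line $t\mapsto(t,y+\mu t)$ meets $\mC$ only inside a fixed compact subset of $B$. Since $a=(\pa_t+\mu\pa_y)(e^hw_\theta)$, we get $A=0$ on $(-2\delta,2\delta)$ for almost every $\theta\in I$, and by continuity for all $\theta\in I$. For these $\theta$, $F$ extends holomorphically to $|z|<2\delta$ with a uniform bound on $|z|\le\delta$.

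The map $z=\delta\tanh\zeta$ sends the strip $|\im\zeta|<\pi/4$ onto the disc $|z|<\delta$. Let
$$
f(\zeta,\theta)=\frac{F(\delta\tanh\zeta,\theta)}{\cosh\zeta},
$$
and let $\hat f(\lambda,\theta)$ be its Fourier transform in real $\zeta$. We have $\|\hat f\|_{L^2}\le C$ on $\bar\Omega$. Shifting the contour gives $\|e^{\pi\lambda/4}\hat f\|_{L^2}\le C$ on $I$.

Let $\omega$ be harmonic in $\Omega$ and continuous on $\bar\Omega$, with boundary values that lie in $[0,\pi/4]$, are supported in $I$, and are not identically zero. Locally, $\omega$ is the real part of a holomorphic function. Hence
$$
\theta\mapsto\int_{|\lambda|<M}e^{2\lambda\omega(\theta)}|\hat f(\lambda,\theta)|^2d\lambda
$$
is subharmonic in $\Omega$. It is continuous on $\bar\Omega$ and bounded on $\pa\Omega$ independently of $M$. The maximum principle gives
$$
\|e^{\lambda\omega(\theta)}\hat f(\cdot,\theta)\|_{L^2}\le C,\qquad \theta\in\Omega.
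$$
By Fourier inversion, $f$ extends to $-\omega(\theta)<\im\zeta<0$. The extension is holomorphic in $(\zeta,\theta)$, is uniformly bounded in $L^2$ on horizontal lines, and has boundary value $f$. It thus continues $F$ across $(-\delta,\delta)$. By Hopf's lemma, $\omega\ge c\im\mu$ in $\Omega'$. For a small fixed $r$ and all $\theta\in\Omega'$, $F$ is therefore holomorphic in the rectangle $Q_\theta=\{|\re z|<\delta/2,\ |\im z|<r\im\mu\}$, and
\begin{equation}
\int_{Q_\theta}|F(z,\theta)|^2\,d\re z\,d\im z\le C\im\mu.
\label{area}
\end{equation}

\paragraph{Construction of $U$.}
The map $x\mapsto y-\mu t$ has Jacobian $\im\mu$ in absolute value, and it sends a small fixed disc $B'$ into $Q_\theta$. By \eqref{area},
$$
U^+(\theta)=e^{-h}\big(R_\mu a+F(y-\mu t,\theta)\big)
$$
is a bounded holomorphic map from $\Omega'$ to $L^2(B')$. It solves \eqref{eqU} and vanishes for $t<0$. Applying this construction to $\overline{q(\bar\theta)}$ and taking conjugates, we obtain a map $U^-$ with the same properties in the mirror image of $\Omega'$.

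Let $\theta_0$ be real with $|\theta_0\pm\pi/2|>2\eta$. Any weak limit of $U^\pm(\theta)$ as $\theta\to\theta_0$ solves \eqref{eqU} at $\theta_0$ and vanishes for $t<0$. Integration along lines shows that such a solution is unique in a smaller disc, which does not depend on $\theta_0$. So $U^+$ and $U^-$ are weakly continuous up to these real points and have the same values there. By Morera's theorem, they define a single holomorphic map $U$ on $S_{\rho/3}$ minus the two discs $|\theta\pm\pi/2|\le2\eta$. The same uniqueness gives $U(\theta)=w_\theta$ for almost every $\theta\in I$.

To fill in the two discs, repeat the construction with slightly rotated coordinates, and take $\eta$ small compared with the angle of rotation. Let $\im\theta>0$ be such that both solutions are defined. Their difference multiplied by $e^h$ is a holomorphic function of $y-\mu t$. It vanishes on the intersection of two half-discs, and hence identically. The two maps thus agree on their common domain, which is connected, and together they define $U$ on $S_{\rho/3}$.\hfill$\Box$

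\section{Proof of Lemma \ref{lem:carl}}
\label{app:carl}

By (H2), we may fix $0<\rho_0<\rho/3$ such that $|k(x,\theta,\theta)|\ge c>0$ for $|\im\theta|\le\rho_0$. Identify $J$ with a real interval, and choose $\theta_1,\theta_2$ with $J\subset(\theta_1,\theta_2)$ and $\theta_2-\theta_1<\pi$. Define
$$
Q=[\theta_1,\theta_2]+i[-\tfrac{\rho_0}2,\tfrac{\rho_0}2],\qquad \gamma_0=\pa Q,\qquad \gamma_1=\{|\im\theta|=\rho_0\},\qquad\gamma=\gamma_0\cup\gamma_1.
$$
For $\theta\in\gamma_1$, the field $v\cdot\nabla$ is uniformly elliptic, so $U(\theta)$ is bounded in $H^1_{\rm loc}(O)$. Cauchy's formula on the strip then shows that, for almost every $x$, the functions $U(x,\cdot)$ and $\nabla U(x,\cdot)$ are holomorphic in $S_{\rho_0}$, with
\begin{equation}
\sup_{|\im\theta|\le\rho_0/2}(|U|+|\nabla U|)\le C\big(\|U\|_{L^2(\gamma_1)}+\|\nabla U\|_{L^2(\gamma_1)}\big).
\label{cauchy}
\end{equation}
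For $\theta\in\gamma$, we introduce
$$
M(x,\theta)=\int_Jk(x,\theta',\theta)\cot(\theta'-\theta)\,b(x,\theta')\,d\theta',\qquad \Psi=M+v^\perp\cdot\nabla U,
$$
and we set $\Phi=(U,\Psi)$ and $\mathcal N(x)=\|\Phi(x,\cdot)\|_{L^2(\gamma)}$. Note that $\mathcal N\in L^2_{\rm loc}(O)$. We claim that $\Phi$ satisfies the closed diagonal system
\begin{equation}
\|v\cdot\nabla\Phi(x,\cdot)\|_{L^2(\gamma)}\le C\mathcal N(x)\qquad\text{for almost every }x\in O.
\label{system}
\end{equation}
All estimates in the proof of \eqref{system} are pointwise in $x$.

\paragraph{The beam as a residue.}
Let $\chi$ be holomorphic near $Q$. For $\theta'\in J$, the only pole of $\theta\mapsto\cot(\theta'-\theta)$ in $Q$ is $\theta=\theta'$, with residue $-1$. Since $v^\perp\cdot\nabla U$ is holomorphic in $Q$, we have
$$
\int_J\chi(\theta')b(x,\theta')\,d\theta'=-\frac1{2\pi i}\oint_{\gamma_0}\frac{\chi(\theta)\Psi(x,\theta)}{k(x,\theta,\theta)}\,d\theta.
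$$
Consequently,
\begin{equation}
\Big|\int_J\chi\,b\,d\theta'\Big|\le C\mathcal N\sup_Q|\chi|.
\label{moment}
\end{equation}

\paragraph{Bounds for $\nabla U$ and for the singular integrals.}
By \eqref{moment}, $|Kb|\le C\mathcal N$ on $\gamma$ and $|M|\le C\mathcal N$ on $\gamma_1$. Cauchy's formula for $U$ gives $|KU|\le C\mathcal N$ on $\gamma$. Hence $v\cdot\nabla U=KU+Kb-\sigma U$ is $O(\mathcal N)$ in $L^2(\gamma)$, which is the first component of \eqref{system}. Also, $v^\perp\cdot\nabla U=\Psi-M$ is $O(\mathcal N)$ in $L^2(\gamma_1)$. Since $\det(v,v^\perp)=1$, both sides of \eqref{cauchy} are $O(\mathcal N)$.

For $\theta\in\gamma_0$, let $\beta(\theta)=\int_J(\theta'-\theta)^{-1}b(\theta')d\theta'$. Let $a$ be bounded and holomorphic on $S_\rho\times S_\rho$. The width of $Q$ is less than $\pi$, so
$$
\theta'\mapsto\frac{a(\theta',\theta)}{\sin(\theta'-\theta)}-\frac{a(\theta,\theta)}{\theta'-\theta}
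$$
is holomorphic near $Q$ and bounded there by $C\sup|a|$. By \eqref{moment},
$$
\int_J\frac{a(\theta',\theta)}{\sin(\theta'-\theta)}\,b\,d\theta'=a(\theta,\theta)\beta(\theta)+O(\mathcal N\sup|a|),\qquad\theta\in\gamma_0.
$$
For $a=k\cos(\theta'-\theta)$, the left-hand side is $M=\Psi-v^\perp\cdot\nabla U$. This gives $\|\beta\|_{L^2(\gamma_0)}\le C\mathcal N$. On $\gamma_1$, estimate \eqref{moment} applies directly. For every $a$ as above, we conclude that
\begin{equation}
\Big\|\int_J\frac{a(\theta',\theta)}{\sin(\theta'-\theta)}\,b\,d\theta'\Big\|_{L^2(\gamma)}\le C\mathcal N\sup|a|.
\label{sing}
\end{equation}

\paragraph{The equation for $\Psi$.}
For real $\theta'$, we have $v(\theta')\cdot\nabla b=-\sigma b$. The identity $v(\theta')=\cos(\theta'-\theta)v(\theta)+\sin(\theta'-\theta)v^\perp(\theta)$ holds for complex $\theta$ and gives
$$
\cot(\theta'-\theta)\,v\cdot\nabla b=-v^\perp\cdot\nabla b-\frac{\sigma b}{\sin(\theta'-\theta)},
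$$
where $v$ and $v^\perp$ are evaluated at $\theta$. Multiplying by $k$ and integrating over $J$, we find, in the sense of distributions,
$$
v\cdot\nabla M=-v^\perp\cdot\nabla(Kb)+\int_J\frac{v(\theta')\cdot\nabla_xk-\sigma k}{\sin(\theta'-\theta)}\,b\,d\theta'.
$$
On the other hand, \eqref{eqU} gives $v\cdot\nabla(v^\perp\cdot\nabla U)=v^\perp\cdot\nabla(Kb+KU-\sigma U)$. The derivative of $Kb$, which we do not control, cancels in the sum:
$$
v\cdot\nabla\Psi=v^\perp\cdot\nabla(KU-\sigma U)+\int_J\frac{v(\theta')\cdot\nabla_xk-\sigma k}{\sin(\theta'-\theta)}\,b\,d\theta'.
$$
The first term is $O(\mathcal N)$ in $L^2(\gamma)$ by (H1) and the bounds on $U$ and $\nabla U$. So is the second term, by \eqref{sing}. This proves \eqref{system}.

\paragraph{A Carleman estimate.}
We finish with Carleman's method \cite{Ca}, in a form that is uniform on $\gamma$, including at its two real points $\theta_1$ and $\theta_2$. Let $Z$ be the largest open subset of $O$ on which $u=0$, and suppose that $Z\neq O$. There is a disc $B(x_1,R)\subset Z$ whose boundary contains a point $x_0\in O\setminus Z$. On $Z$, we have $U=u=0$ for real $\theta\notin J$. By analyticity $U=0$ there, and hence $b=0$ and $\Phi=0$.

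Let $\psi(x)=R^2-|x-x_1|^2-|x-x_0|^2$. Then $\psi(x_0)=0$, $\nabla\psi(x_0)\neq0$, and $\psi\le-|x-x_0|^2$ on the support of $\Phi$. The function $\theta\mapsto v(\theta)\cdot\nabla\psi(x_0)$ has only two zeros, both real. We may choose $\theta_1$ and $\theta_2$ so that it does not vanish on $\gamma$. For large $\lambda$, the weight $\phi=e^{\lambda\psi}$ then satisfies
$$
\phi''(v,\bar v)=\lambda\phi\big(\lambda|v\cdot\nabla\psi|^2+\psi''(v,\bar v)\big)\ge c>0
$$
near $x_0$, for all $\theta\in\gamma$. The operator $L=v\cdot\nabla-\tau\,v\cdot\nabla\phi$ satisfies $L^*L-LL^*=2\tau\phi''(v,\bar v)$. For $\tau>0$, this yields
$$
2c\tau\|e^{\tau\phi}w\|_{L^2}^2\le\|e^{\tau\phi}v\cdot\nabla w\|_{L^2}^2
$$
for smooth $w$ supported near $x_0$. By mollification, the estimate holds for all $w\in L^2$ with such support and with $v\cdot\nabla w\in L^2$.

We apply it to $\chi_0\Phi(\cdot,\theta)$, where $\chi_0$ is a cutoff equal to $1$ near $x_0$, and we integrate over $\gamma$. For some $\delta>0$, we have $\phi\le1-\delta$ wherever $\Phi\nabla\chi_0\neq0$. By \eqref{system},
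$$
(2c\tau-C)\int e^{2\tau\phi}\chi_0^2\,\mathcal N^2\,dx\le Ce^{2\tau(1-\delta)}.
$$
Since $\phi(x_0)=1$, letting $\tau\to\infty$ gives $\mathcal N=0$ near $x_0$. There $U=0$, and all moments of $b$ vanish by \eqref{moment}, so that $b=0$. Hence $x_0\in Z$, which is a contradiction.\hfill$\Box$

\end{document}
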